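\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rq}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\bd}{\mathbf d}
\newcommand{\1}{\mathbf 1}
\newcommand{\tN}{\tilde N}
\newcommand{\crea}{\varepsilon^+}
\newcommand{\anni}{\varepsilon^-}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dtv}{d_{TV}}

\title{A sharp energy image density inequality and\\
stability in total variation for\\ Dirichlet structures and Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
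\maketitle

\begin{abstract}
We prove an inequality with optimal constants which contains the {\it energy image density} property and holds in every local Dirichlet structure with carr\'e du champ. We then show that the law of a vector $U$ depends continuously on $U$ in total variation exactly where $\det\Gamma[U]>0$ almost surely. At Malliavin-regular points we obtain a Lipschitz estimate, in its exact range of exponents. These results and the lent particle formula hold on the Poisson space over an arbitrary bottom structure.
\end{abstract}

\noindent{\bf AMS subject classifications:} Primary 31C25, 60H07; secondary 60G57, 35J96

\noindent{\bf Keywords:} Dirichlet forms, energy image density, total variation, Monge--Amp\`ere equation, Poisson functionals

\section{Introduction}

Our purpose is to make the {\it energy image density} property (EID), on which the study of Poisson functionals by Dirichlet forms rests, quantitative and stable. We ask how concentrated the density it provides can be, and how this density depends on the random variable.

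For a local Dirichlet structure $(\Omega,\mathcal A,m,\D,\Gamma)$, (EID) says that every $U\in\D^d$ maps the restriction of $m$ to $\{\det\Gamma[U]>0\}$ to an absolutely continuous measure. Bouleau and Hirsch established it for $d=1$ and on the Wiener space, and conjectured it in general \cite{BH1,BH2}. Bouleau and Denis \cite{BD} built a structure on the Poisson space under a core hypothesis (BC), and computed $\Gamma$ by the lent particle formula. They proved (EID) there when the bottom space splits into pieces of finite measure whose finite products satisfy (EID); these are their hypotheses (H1) and (H2). The conjecture has since been settled by Eriksson-Bique and Murugan \cite{EM}, by means of the structure theorem of De Philippis and Rindler \cite{DR}. The mere existence of the density is therefore known.

Concerning its size, the case where $U$ is in the domain of the generator $A$ is covered by Serre's inequality for positive matrix fields \cite{Se}. Quantitative forms of \cite{DR}, for more general fields satisfying a differential constraint and an ellipticity condition, are given in \cite{GR,DGPR}. We assume only $U\in\D^d$. Let $\ell_U$ be the smallest eigenvalue of $\Gamma[U]$, and $r_K$ the radius of a ball with the same volume as the Borel set $K$. If $1\in\D$, we prove that for all $V\in\cD(A)^d$
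\[
\Big(\int_{\{U\in K\}}\ell_U\,dm\Big)^{1/2}\le \big(2\cE[U-V]\big)^{1/2}+\big(2r_K\|AV\|_1\big)^{1/2}.
\]
This is a special case of Theorem \ref{main}, whose two constants are optimal. Taking $r_K=0$ gives a new short proof of the Bouleau--Hirsch conjecture, which uses neither \cite{DR} nor the co-area formula.

Concerning stability, Malicet and Poly \cite{MP} studied a reinforcement of (EID): convergence in $\D^d$ to a non-degenerate limit should imply convergence of the images in total variation. They proved it for $d=1$ and for Euclidean Sobolev spaces (see also \cite{ABP}). To our knowledge the general case has remained open. We prove it together with its converse (Theorem \ref{osc}): for every probability $Q\ll m$,
\[
\limsup_{U'\to U\ {\rm in}\ \D^d}\dtv(U'_*Q,U_*Q)=Q(\det\Gamma[U]=0).
\]
Thus the Bouleau--Hirsch condition is necessary and sufficient for stability of the law.

The rates that we know of for $d\ge2$ require higher derivatives of both variables (Bally--Caramellino \cite{BC}; see also Kosov--Zhukova \cite{KZ}). Theorem \ref{lip} gives a linear rate when $U$ satisfies one integration by parts formula and $U'\in\D^d$ is arbitrary. It is stated in $L^q$, $q>1$, and we show that it is false for $q=1$ as soon as $d\ge2$.

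Several ideas are borrowed. Composing $U$ with a small Lipschitz map whose derivative is large on $K$ is the method of \cite{BH2} for $d=1$. Lipschitz approximation, and approximation by $\cD(A)$, are used in \cite{EM}. Testing against a Brenier map comes from \cite{Se}. Combining a weak $L^1$ estimate with positivity, as in Part 3, comes from \cite{DR}. The main new tool is Lemma \ref{MA}, which provides a map of Brenier type that is also $1$-Lipschitz.

\medskip
{\it\noindent Contents

1. Introduction

2. A sharp form of (EID)

3. Stability of the image measures in total variation

4. The Poisson space over an arbitrary bottom structure

5. Examples.}

\section{A sharp form of (EID)}

In Parts 2 and 3, $(\Omega,\mathcal A,m,\D,\Gamma)$ is a local Dirichlet structure with carr\'e du champ (\cite{BH2} Chap.~I), with $m$ $\sigma$-finite. The form is $\cE[u,v]=\frac12\int\Gamma[u,v]\,dm$, its generator is $(A,\cD(A))$, and $\|u\|_\D^2=\|u\|_2^2+\cE[u]$. If $U\in\D^d$ and $\varphi\in\cC^1\cap\Lip(\R^d)$, then $\varphi(U)-\varphi(0)\in\D$ and
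\[
\Gamma[\varphi(U)-\varphi(0),v]=\sum_j\partial_j\varphi(U)\Gamma[U_j,v].
\]
If $1\in\D$, then $\Gamma[1]=0$ and we put $\kappa=1$. Otherwise we put $\kappa=2$.

For vectors, $\cE[U,V]=\sum_i\cE[U_i,V_i]$ and $\Gamma[U]$ is the matrix $(\Gamma[U_i,U_j])$. Its smallest eigenvalue is $\ell_U$, and $J_U=(\det\Gamma[U])^{1/d}$. Norms of vectors and matrices are Euclidean, $|K|$ is the Lebesgue measure of $K$, $\omega_d$ is that of the unit ball, and $r_K=(|K|/\omega_d)^{1/d}$. A subscript $h$ on a function or a measure on $\R^d$ denotes convolution with a standard mollifier supported in the ball of radius $h$.

We shall use two density facts.
\begin{itemize}
\item[(D1)] The space $\cV=\{V\in\cD(A)^d:AV\in L^1\}$ is dense in $\D^d$. Indeed it contains $(I-A)^{-1}(L^1\cap L^2)^d$.
\item[(D2)] If $m(S)<\infty$, there are $\chi\in\D$ with $0\le\chi\le1$ and $m(\chi\ne\1_S)$ arbitrarily small. It suffices to take $\chi=0\vee(3u-1)\wedge1$, with $u\in\D$ close to $\1_S$ in $L^2$.
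\end{itemize}

\subsection{A Monge--Amp\`ere equation with bounded Hessian}

\begin{Le}\label{MA}
Let $g\ge0$ be continuous with compact support in $\R^d$. There is a $1$-Lipschitz map $\Phi:\R^d\to\R^d$ whose Jacobian matrix $H$ is a.e.\ symmetric and satisfies
\[
0\le H\le I,\qquad \det H=g\,\det(I-H)\quad\mbox{a.e.},
\]
and such that $\omega_d\sup|\Phi|^d\le\int (g\wedge1)\,dx$.
\end{Le}

For constant $g$, this equation belongs to a family considered by Warren \cite{Wa}. We solve it through the Moreau decomposition and a fixed point.

\begin{proof}
If $g=0$, take $\Phi=0$. Otherwise fix $R$ with $\omega_dR^d>\int g\wedge1$.

a) {\it The fixed point.} Let $\mathcal K$ be the set of convex $R$-Lipschitz functions $\psi$ on $\R^d$ with $\psi(0)=0$. It is convex, and compact for locally uniform convergence. For $\psi\in\mathcal K$ put
\[
\rho_\psi(y)=g(y+\nabla\psi(y)),\qquad M_\psi=\int\rho_\psi,\qquad r_\psi=R\wedge(M_\psi/\omega_d)^{1/d}.
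\]
The functions $\rho_\psi$ are uniformly bounded and vanish outside a fixed ball $B_S$. Convergence of convex functions implies a.e.\ convergence of their gradients, so $\psi\mapsto\rho_\psi$ is continuous into $L^1$.

Suppose $M_\psi>0$. By the Brenier--McCann theorem \cite{Br,Mc}, there is a convex function $u$ on $B_1$ whose gradient maps the uniform probability on $B_1$ to $\rho_\psi\,dy/M_\psi$, and this gradient is a.e.\ unique. The function $u$ is $S$-Lipschitz. We extend it to $\bar B_1$ and determine it by $\min u=0$. Set
\[
\mathcal T\psi(y)=r_\psi\max_{|q|\le1}\,(q\cdot y-u(q)),
\]
and $\mathcal T\psi=0$ if $M_\psi=0$. Then $\mathcal T$ maps $\mathcal K$ into itself.

The map $\mathcal T$ is continuous. Where $M_\psi=0$, this follows from $|\mathcal T\psi(y)|\le r_\psi|y|$. If $\psi_n\to\psi$ and $M_\psi>0$, the corresponding $u_n$ are relatively compact in $\cC(\bar B_1)$. The gradient of any limit point maps the uniform probability to $\rho_\psi\,dy/M_\psi$, so $u_n\to u$ uniformly by uniqueness.

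The Schauder--Tychonoff theorem gives $\psi=\mathcal T\psi$. We have $M_\psi>0$, since otherwise $\psi=0$ and $g=\rho_\psi=0$. Write $r=r_\psi$ and $c=\omega_dr^d/M_\psi$. Then $c\le1$, with equality if $r<R$. The Legendre transform $\psi^*$ equals $ru(p/r)$ on $\bar B_r$ and $+\infty$ elsewhere. Hence
\begin{equation}\label{push}
(\nabla\psi^*)_*(\1_{B_r}dp)=c\,g(y+\nabla\psi(y))\,dy .
\end{equation}

b) {\it The change of variables.} By Moreau \cite{Mo}, each $x\in\R^d$ is uniquely of the form $x=y+p$ with $p\in\partial\psi(y)$, that is $y\in\partial\psi^*(p)$. Moreover $p$ and $y$, as functions of $x$, are $1$-Lipschitz gradients of convex functions. Put $\Phi(x)=p$. Then $|\Phi|\le r$, and $H$ is a.e.\ symmetric with $0\le H\le I$.

The fibres of $x\mapsto p$ are the sets $p+\partial\psi^*(p)$, and those of $x\mapsto y$ are the sets $y+\partial\psi(y)$. For Borel $v\ge0$, the area formula therefore gives
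\begin{gather*}
\int v\det H\,dx=\int_{B_r}v(p+\nabla\psi^*(p))\,dp,\\
\int v\det(I-H)\,dx=\int v(y+\nabla\psi(y))\,dy .
\end{gather*}
The measure (\ref{push}) is absolutely continuous. So for a.e.\ $p\in B_r$ the function $\psi$ is differentiable at $y=\nabla\psi^*(p)$, and then $\nabla\psi(y)=p$. Consequently
\[
\int v\det H\,dx=c\int (vg)(y+\nabla\psi(y))\,dy=c\int vg\det(I-H)\,dx .
\]
Thus $\det H=cg\det(I-H)$ a.e., and in particular $\det H\le g\wedge1$. Taking $v=1$ we get
\[
\omega_dr^d=\int\det H\le\int g\wedge1<\omega_dR^d .
\]
Hence $r<R$ and $c=1$.
\end{proof}

\subsection{The inequality}

For $a\in[0,\infty]$ and $b\in[0,\infty[$ we write $a:b=(a^{-1}+b^{-1})^{-1}$. Thus $\infty:b=b$ and $a:0=0:b=0$.

\begin{Th}\label{main}
Let $U\in\D^d$ and $V\in\cV$, and let $f:\R^d\to[0,\infty]$ be a Borel function with $f\wedge1\in L^d$. Then
\begin{multline}\label{ineq}
\Big(\int \big(d\,f(U)J_U\big):\ell_U\;dm\Big)^{1/2}\\
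\le\big(2\cE[U-V]\big)^{1/2}+\big(2\kappa\,\omega_d^{-1/d}\,\|f\wedge1\|_{L^d}\,\|AV\|_1\big)^{1/2}.
\end{multline}
\end{Th}

\begin{proof}
a) {\it A matrix inequality.} Let $G\ge0$ have smallest eigenvalue $\ell$ and determinant $J^d$. Let $0\le H\le I$ satisfy $\det H=t^d\det(I-H)$, where $0\le t<\infty$. We claim that
\begin{equation}\label{matrix}
\tr(HG)\ge(d\,tJ):\ell .
\end{equation}
In an orthonormal eigenbasis of $H$, let $h_i$ and $g_i$ be the diagonal entries of $H$ and $G$. Then $g_i\ge\ell$, and $\prod g_i\ge J^d$ by Hadamard's inequality. If some $h_i$ equals $1$, then $\tr(HG)\ge\ell$. Otherwise the numbers $b_i=h_i/(1-h_i)$ have product $t^d$, and $h_ig_i=(b_ig_i):g_i\ge(b_ig_i):\ell$. The function $a\mapsto a:\ell$ is non-decreasing and subadditive, and $\sum b_ig_i\ge d\,tJ$ by the arithmetic-geometric inequality. This proves (\ref{matrix}).

b) {\it The case of a continuous $f$ with compact support.} Apply Lemma \ref{MA} to $g=f^d$, so that $|\Phi|\le r:=\omega_d^{-1/d}\|f\wedge1\|_{L^d}$. The Jacobian matrix of $\Phi_h$ is $H_h$, and $0\le H_h\le I$ everywhere. Let $f^h(x)=\min_{|y-x|\le h}f(y)$. The left side of (\ref{matrix}) is linear in $H$, so by averaging
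\[
I_h:=\int\tr\big(H_h(U)\Gamma[U]\big)\,dm\ge\int\big(d\,f^h(U)J_U\big):\ell_U\;dm .
\]
Put $W=\Phi_h(U)$ if $1\in\D$, and $W=\Phi_h(U)-\Phi_h(0)$ otherwise. Then $W\in\D^d$ and $|W|\le\kappa r$. The chain rule and $H_h^2\le H_h$ give
\[
2\cE[W,U]=I_h,\qquad 2\cE[W]=\int\tr\big(H_h^2(U)\Gamma[U]\big)\,dm\le I_h .
\]
Therefore
\[
I_h=2\cE[W,U-V]-2\int W\cdot AV\,dm\le I_h^{1/2}\big(2\cE[U-V]\big)^{1/2}+2\kappa r\|AV\|_1 .
\]
Since $x^2\le ax+b$ implies $x\le a+\sqrt b$, we obtain (\ref{ineq}) by letting $h\to0$ and using Fatou's lemma.

c) {\it The general case.} Monotone convergence extends (\ref{ineq}) to lower semicontinuous $f$. For Borel $f$, choose a lower semicontinuous $v\ge f\wedge1$ with $\|v\|_{L^d}$ close to $\|f\wedge1\|_{L^d}$, and $\theta<1$ close to $1$. Let $\tilde f=v$ on $\{v\le\theta\}$ and $\tilde f=\infty$ elsewhere. This function is lower semicontinuous, $\tilde f\ge f$ and $\tilde f\wedge1\le v/\theta$. The inequality for $\tilde f$ gives the one for $f$ in the limit.
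\end{proof}

\begin{Cor}\label{cor}
Let $U\in\D^d$, and let $K\subset\R^d$ be a Borel set of finite measure.

a) We have
\[
\Big(\int_{\{U\in K\}}\ell_U\,dm\Big)^{1/2}\le\inf_{V\in\cV}\Big\{\big(2\cE[U-V]\big)^{1/2}+\big(2\kappa r_K\|AV\|_1\big)^{1/2}\Big\}.
\]
The right side tends to $0$ with $|K|$, uniformly for $U$ in a compact subset of $\D^d$. In particular (EID) holds.

b) If $U\in\cV$ and $f\ge0$, then $d\int f(U)J_U\,dm\le2\kappa\,\omega_d^{-1/d}\|f\|_{L^d}\|AU\|_1$.

c) Suppose that $m$ is a probability, $1\in\D$, $0<s\le1$ and $[U]_s:=\|(-A)^{(1+s)/2}U\|_2<\infty$. Then
\[
\int_{\{U\in K\}}\ell_U\,dm\le8\,r_K^{2s/(1+s)}\,[U]_s^{2/(1+s)} .
\]
\end{Cor}

\begin{proof}
For a), take $f=\infty$ on $K$ and $f=0$ elsewhere, then use (D1). For b), take $V=U$, replace $f$ by $tf$, divide the squared inequality by $t$ and let $t\to0$.

For c), let $V$ be the spectral projection of $U$ on $\{-A\le L\}$. Then $\cE[U-V]\le L^{-s}[U]_s^2$ and $\|AV\|_1\le L^{(1-s)/2}[U]_s$. It remains to choose $L^{(1+s)/2}=[U]_s/r_K$ in a), the cases $r_K=0$ and $[U]_s=0$ being clear.
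\end{proof}

As recalled above, (EID) is the theorem of \cite{EM}, and b) is a form of Serre's inequality for the matrix measure $U_*(\Gamma[U]\cdot m)$. Theorem \ref{main} contains both. Part c) places the density of $U_*(\ell_U\cdot m)$ in weak $L^p$, where $1-\frac1p=\frac{2s}{d(1+s)}$.

\subsection{Optimality}

\begin{Pro}
Let $d\ge1$, and consider the structures with $1\in\D$. Neither term on the right of (\ref{ineq}) can be multiplied by a constant smaller than $1$, even if the other is multiplied by a large constant. The power of $r_K$ in Corollary \ref{cor} c) cannot be increased.
\end{Pro}

\begin{proof}
In the three examples $\Gamma[u]=|\nabla u|^2$ and $A=\frac12\Delta$.

On $(\R/2\pi\mathbb Z)^d$ with its uniform probability, take
\[
U=(k^{-1}\sin kx_1,L\sin x_2,\dots,L\sin x_d),\qquad V=(0,U_2,\dots,U_d).
\]
Let $f=\infty$ on the range of $U$ and $f=0$ elsewhere. The second term of (\ref{ineq}) tends to $0$ as $k\to\infty$, and $2\cE[U-V]=\frac12$. The integral $\int\ell_U\,dm$ does not depend on the integer $k$, and tends to $\frac12$ as $L\to\infty$. So the first constant is optimal.

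On the same space take $U=k^{-1-s}(\sin kx_i)_{i\le d}$, and let $K$ be its range. Then $[U]_s$ does not depend on $k$, and $\int\ell_U\,dm$ is a fixed positive multiple of $r_K^{2s/(1+s)}$. So the power is optimal.

Finally consider the Neumann form on $B_1$ with Lebesgue measure. Take $U=\phi(|x|)x/|x|$, where $\phi$ is smooth and concave, $\phi(t)=t$ on $[0,1-\theta]$, and $\phi'(1)=0$. Then $U\in\cV$ and $2\|AU\|_1\le d\omega_d+O(\theta)$. For $f=\1_{B_1}$, the left side in Corollary \ref{cor} b) is at least $d\omega_d(1-\theta)^d$, and the right side is $2\|AU\|_1$. Since b) comes from (\ref{ineq}) with $V=U$, the second constant is optimal.
\end{proof}

\section{Stability of the image measures in total variation}

We write $\|\sigma\|$ for the total variation norm of a measure, and $\dtv(\mu,\mu')=\frac12\|\mu-\mu'\|$. On the set $\{\ell_U>0\}$ we define the derivative of $F\in\D$ with respect to $U$ by
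\[
\nabla_UF=\Gamma[U]^{-1}\big(\Gamma[U_k,F]\big)_{k\le d}.
\]
For $Y\in\D^d$, $\nabla_UY$ is the matrix with columns $\nabla_UY_j$. The Cauchy--Schwarz inequality and the chain rule give, for $\varphi\in\cC^1\cap\Lip$,
\begin{gather}
|\nabla_UF|^2\le\Gamma[F]/\ell_U,\label{CS}\\
\nabla_U\big(\varphi(U+Y)-\varphi(U)\big)=\nabla\varphi(U+Y)-\nabla\varphi(U)+(\nabla_UY)\nabla\varphi(U+Y).\label{chain}
\end{gather}

\subsection{A lemma on $\R^d$}

Multiply the fundamental solution of the Laplacian by a smooth cut-off, equal to $1$ near $0$ and supported in $B_1$. The product $G$ satisfies $\Delta G=\varepsilon_0-\eta$, where $\varepsilon_0$ is the Dirac mass and $\eta\in\cC_c^\infty$. For a matrix field $\Theta$ put
\[
T\Theta=\sum_{i,j}\partial_i\partial_jG*\Theta_{ij}.
\]
The multipliers of $T$ are $\xi_i\xi_j|\xi|^{-2}(1-\hat\eta(\xi))$. By the Calder\'on--Zygmund theorem (\cite{St} Chap.~II), $T$ is bounded on $L^s$ for $1<s<\infty$ and is of weak type $(1,1)$. Its kernel is supported in $B_1$. Below, $C$ denotes constants depending only on $d$ and $q$.

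\begin{Le}\label{eucl}
Let $\rho\ge0$ be integrable, let $\mu$ be a positive measure of mass $\int\rho$, and put $\sigma=\mu-\rho\,dx$. Assume that $\partial_i\sigma=\sum_j\partial_j\Theta_{ij}$ for all $i$, where $\Theta$ is a finite matrix-valued measure.

a) For every $\tau>0$,
\[
\tfrac12\|\sigma\|\le\|\eta*\sigma\|_1+\int\rho\wedge\tau+\sup\Big\{\int_K\rho:\ |K|\le C\|\Theta\|/\tau\Big\}.
\]

b) Let $1<q<\infty$ and $\alpha=q/(2q-1)$. Assume moreover that $\int\rho=1$, that $\rho\in BV$ with $\|\nabla\rho\|\le1$, and that $\Theta=\zeta\bar\mu$ for a probability $\bar\mu$, with $\|\zeta\|_{L^q(\bar\mu)}\le\epsilon$. Then
\[
\|\sigma\|\le2\|\eta*\sigma\|_1+C\epsilon+C\epsilon^\alpha\|\bar\mu-\rho\,dx\|^{1-\alpha}.
\]
\end{Le}

\begin{proof}
Since $\Delta\sigma=\sum\partial_i\partial_j\Theta_{ij}$, we have $\sigma_h=\eta*\sigma_h+T\Theta_h$. The function $\sigma_h$ has integral zero, and its negative part is at most $\rho_h$. Therefore
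\begin{equation}\label{neg}
\tfrac12\|\sigma\|\le\liminf_{h\to0}\int\sigma_h^-\le\|\eta*\sigma\|_1+\liminf_{h\to0}\int\rho_h\wedge|T\Theta_h| .
\end{equation}

a) The last integral is at most $\|\rho_h-\rho\|_1+\int\rho\wedge\tau+\int_{\{|T\Theta_h|>\tau\}}\rho$. We conclude by the weak type of $T$.

b) Let $q'$ be the conjugate exponent, $t=1+1/d$, and let $(P_k)$ be a tiling of $\R^d$ by unit cubes. The Sobolev inequality on each cube gives
\begin{equation}\label{sob}
\sum_k\|\rho\|_{L^t(P_k)}\le C,\qquad\sum_k\|\rho_h\|_{L^t(P_k)}\le C .
\end{equation}
Write $\bar\mu=\mu_1+\mu_2$, where $\mu_1=\bar\mu\wedge(\rho\,dx)$ has a density $\rho_1\le\rho$. Then $\Theta=g\,dx+\beta$ with $g=\zeta\rho_1$ and $\beta=\zeta\mu_2$. By H\"older's inequality,
\begin{equation}\label{beta}
\|\beta\|\le\epsilon\|\bar\mu-\rho\,dx\|^{1/q'}.
\end{equation}

We first treat $g$. Define $s>1$ by $1/s=1/q+1/(tq')$. The function $T(g\1_{P_k})$ is supported in the tripled cube $3P_k$, and $|g|\le(|\zeta|^q\rho_1)^{1/q}\rho^{1/q'}$. So
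\[
\|T(g\1_{P_k})\|_1\le C\|g\|_{L^s(P_k)}\le C\Big(\int_{P_k}|\zeta|^q\rho_1\Big)^{1/q}\|\rho\|_{L^t(P_k)}^{1/q'} .
\]
Summing by H\"older's inequality and (\ref{sob}), we get $\|Tg_h\|_1\le\|Tg\|_1\le C\epsilon$.

We now treat $\beta$. Put $b_k=\|\beta_h\|_{L^1(3P_k)}$. The weak type and the support of the kernel give $|P_k\cap\{|T\beta_h|>\tau\}|\le Cb_k/\tau$ for all $\tau$. Define $u$ by $1/u=1-(1-\alpha)/t$. Then $\alpha u<1$, so integrating this bound gives $\int_{P_k}|T\beta_h|^{\alpha u}\le Cb_k^{\alpha u}$. Hence
\[
\int_{P_k}\rho_h\wedge|T\beta_h|\le\int_{P_k}\rho_h^{1-\alpha}|T\beta_h|^\alpha\le C\|\rho_h\|_{L^t(P_k)}^{1-\alpha}\,b_k^\alpha .
\]
By (\ref{sob}), the sum over $k$ is at most $C\|\beta\|^\alpha$. Since $\alpha/q'=1-\alpha$, the result follows from (\ref{neg}) and (\ref{beta}).
\end{proof}

\subsection{The strong (EID) property and its converse}

\begin{Th}\label{seid}
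Let $U\in\D^d$, and let $(U_n)$ be bounded in $\D^d$. Assume that $U_n\to U$ and $\Gamma[U_n-U]\to0$ in measure on sets of finite measure; this holds if $U_n\to U$ in $\D^d$. Then for every $w\in L^1(m)$ which vanishes on $\{\det\Gamma[U]=0\}$,
\[
\|(U_n)_*(w\cdot m)-U_*(w\cdot m)\|\longrightarrow0 .
\]
\end{Th}

\begin{proof}
By linearity and density, we may assume that $w$ is non-negative and bounded, and vanishes outside a set of finite measure on which $\ell_U$ is bounded below. By Corollary \ref{cor} a), $U_*(w\cdot m)=\rho\,dx$ for some $\rho\in L^1$. Put $Y_n=U_n-U$ and $\sigma_n=(U_n)_*(w\cdot m)-\rho\,dx$. On $\{w>0\}$, the variables $|Y_n|$ and $|\nabla_UY_n|$ are bounded in $L^2$ and tend to $0$ in measure, by (\ref{CS}). So they tend to $0$ in $L^1(w\cdot m)$.

Let $\varphi_n\in\cC_c^\infty$ be any sequence with $|\nabla\varphi_n|\le1$, and let $F_n=\varphi_n(U_n)-\varphi_n(U)$. The $F_n$ are bounded in $\D$ and $|F_n|\le|Y_n|$, so $F_n\to0$ weakly in $\D$. The linear map $F\mapsto\int w\nabla_UF\,dm$ is continuous on $\D$ by (\ref{CS}). Hence (\ref{chain}) gives
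\[
\int\nabla\varphi_n\,d\sigma_n=\int w\nabla_UF_n\,dm-\int w\,(\nabla_UY_n)\nabla\varphi_n(U_n)\,dm\longrightarrow0 .
\]
As the sequence $(\varphi_n)$ was arbitrary, there are $\epsilon_n\to0$ with $|\int\nabla\varphi\,d\sigma_n|\le\epsilon_n\sup|\nabla\varphi|$ for all $\varphi\in\cC_c^\infty$. By the Hahn--Banach and Riesz theorems, $\partial_i\sigma_n=\sum_j\partial_j\Theta^n_{ij}$ with $\|\Theta^n\|\le d\,\epsilon_n$. Moreover
\[
\|\eta*\sigma_n\|_1\le\|\nabla\eta\|_1\int w|Y_n|\,dm\longrightarrow0 .
\]
Lemma \ref{eucl} a) yields $\limsup\|\sigma_n\|\le2\int\rho\wedge\tau$ for every $\tau>0$. We let $\tau\to0$.
\end{proof}

Since $U\mapsto J_U$ is continuous from $\D^d$ to $L^1(m)$, the map which sends $U$ to the density of $U_*(J_U\cdot m)$ is continuous from the whole of $\D^d$ to $L^1(\R^d)$.

\begin{Th}\label{osc}
For every $U\in\D^d$ and every probability $Q\ll m$,
\[
\limsup_{U'\to U\ {\rm in}\ \D^d}\dtv(U'_*Q,U_*Q)=Q(\det\Gamma[U]=0).
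\]
The upper limit of the mass of the singular part of $U'_*Q$ has the same value.
\end{Th}

\begin{proof}
Let $S=\{\det\Gamma[U]=0\}$. Both upper bounds follow from Theorem \ref{seid} and (EID), applied to $\1_{S^c}Q$. For the lower bounds, we construct $U'$ close to $U$ and a Lebesgue null set which is negligible for $U_*Q$ and has mass almost $Q(S)$ for $U'_*Q$.

a) Fix $\theta\in]0,1[$. Let $\psi$ be a $1$-periodic $\cC^1$ function with $\psi(t)=t$ for $|t|\le(1-\theta)/2$, and let $L$ bound $|\psi|$ and $|\psi'|$. Let $e_1,\dots,e_n$ be a $(\theta/L)$-net of the unit sphere, and put $\Lambda=\tr\Gamma[U]$. On $S$ the matrix $\Gamma[U]$ has a unit vector in its kernel. So $S$ has a measurable partition $(S_j)_{j\le n}$ with
\[
\Gamma[e_j\cdot U]\le(\theta/L)^2\Lambda\quad\mbox{on }S_j .
\]
The measure $Q+\Lambda\cdot m$ is finite and absolutely continuous. By $\sigma$-finiteness and (D2), there are $\chi_j\in\D$ with $0\le\chi_j\le1$ such that the set $B=\bigcup_j\{\chi_j\ne\1_{S_j}\}$ satisfies
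\[
Q(B)\le\theta,\qquad\int_B\Lambda\,dm\le(\theta/nL)^2 .
\]

b) For $h>0$ and $a\in[0,h]$ define
\[
U^{a}=U-h\sum_j\chi_j\,\psi\Big(\frac{e_j\cdot U-a}{h}\Big)e_j\ \in\D^d .
\]
Then $|U^a-U|\le hL\sum_j\chi_j$, and
\[
\big(\tr\Gamma[U^a-U]\big)^{1/2}\le L\sum_j\chi_j\Gamma[e_j\cdot U]^{1/2}+hL\sum_j\Gamma[\chi_j]^{1/2}.
\]
The first term is at most $\theta\Lambda^{1/2}$ outside $B$, and at most $nL\Lambda^{1/2}$ on $B$. We can therefore fix $h$ so that $\|U^a-U\|_\D\le\theta(2+\|\Lambda\|_1^{1/2})$ for all $a$.

c) The set $K_a=\bigcup_j\{x:e_j\cdot x\in a+h\mathbb Z\}$ is Lebesgue null. At a point of $S_j\setminus B$, we have $e_j\cdot U^a\in a+h\mathbb Z$ for all $a\in[0,h]$ outside a set of length $\theta h$. By Fubini's theorem, $Q(U^a\in K_a)\ge Q(S)-2\theta$ for a set of $a$ of positive length. On the other hand $Q(U\in K_a)=0$ for all but countably many $a$. We choose $a$ with both properties, and let $\theta\to0$.
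\end{proof}

\subsection{A Lipschitz estimate}

Assume here that $1\in\D$. Let $U\in\D^d$, and let $Q\ll m$ be a probability carried by $\{\det\Gamma[U]>0\}$.

\smallskip
\noindent\underline{Hypothesis (IP)}: there is $\delta\in L^1(Q;\R^d)$ such that, for every bounded $F\in\D$, $\nabla_UF$ is $Q$-integrable and $\E_Q[\nabla_UF]=\E_Q[F\delta]$.

\smallskip
This is Malliavin's integration by parts formula, and the choice of $Q$ allows one to localize it.

\begin{Th}\label{lip}
Assume (IP), and let $1<q<\infty$. For every $Y\in\D^d$,
\begin{equation}\label{lipineq}
\dtv\big((U+Y)_*Q,U_*Q\big)\le C_{d,q}\Big(\|\nabla_UY\|_q+\big\||\delta|\,|Y|\big\|_q+\|\delta\|_1\|Y\|_1\Big),
\end{equation}
the norms being taken under $Q$. In particular, if $Q=m$ and if $\ell_U^{-1/2}$ and $\delta$ belong to $L^p$ for some $p>2$, there is a constant $C_U$ such that
\[
\dtv(U'_*m,U_*m)\le C_U\|U'-U\|_\D\qquad\forall\,U'\in\D^d .
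\]
\end{Th}

\begin{proof}
Let $\epsilon$ be the bracket in (\ref{lipineq}), which we may assume finite. For $t\in[0,1]$ put $U^t=U+tY$ and $\mu_t=U^t_*Q$.

Applying (IP) to $\varphi(U)$, $\varphi\in\cC_c^\infty$, shows that $\mu_0=\rho\,dx$ with $\rho\in BV$ and $0<\|\nabla\rho\|\le\|\delta\|_1$. Multiplying $U$ and $Y$ by $c>0$ divides $\delta$ by $c$ and changes neither side of (\ref{lipineq}). We may thus assume $\|\delta\|_1=1$.

Fix $t$, and apply (IP) to $F=\varphi(U^t)-\varphi(U)=\int_0^t\nabla\varphi(U^s)\cdot Y\,ds$. By (\ref{chain}), $\partial_i(\mu_t-\mu_0)=\sum_j\partial_j\Theta_{ij}$, where
\[
\Theta_{ij}=\int_0^tU^s_*(\delta_iY_j\cdot Q)\,ds-t\,U^t_*\big((\nabla_UY)_{ij}\cdot Q\big).
\]
Let $\bar\mu=\frac12(\mu_t+\int_0^1\mu_s\,ds)$. H\"older's inequality gives $\int v\,d|\Theta|\le2\epsilon\|v\|_{L^{q'}(\bar\mu)}$ for all Borel $v\ge0$. So $\Theta=\zeta\bar\mu$ with $\|\zeta\|_{L^q(\bar\mu)}\le2\epsilon$.

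Put $M=\sup_t\|\mu_t-\mu_0\|\le2$. We have $\|\bar\mu-\mu_0\|\le M$ and $\|\eta*(\mu_t-\mu_0)\|_1\le\|\nabla\eta\|_1\|Y\|_1\le C\epsilon$. Lemma \ref{eucl} b), applied for each $t$, gives
\[
M\le C\epsilon+C\epsilon^\alpha M^{1-\alpha}.
\]
By Young's inequality, $M\le C\epsilon$, which proves (\ref{lipineq}). The last assertion follows from (\ref{CS}) and H\"older's inequality, with $1/q=1/2+1/p$.
\end{proof}

\begin{Rq}
The linear rate is optimal, as constant $Y$ show. On the Wiener space, the last assertion applies to every smooth $U$ which is non-degenerate in Malliavin's sense, while $U'$ has a single square integrable derivative and may be degenerate.
\end{Rq}

For $d=1$, the relation between $\mu_1-\mu_0$ and $\Theta$ reduces to their equality, so (\ref{lipineq}) also holds for $q=1$. This is special to dimension one.

\begin{Pro}
If $d\ge2$, there is no constant $C_{d,1}$ for which (\ref{lipineq}) holds with $q=1$ in all structures.
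\end{Pro}

\begin{proof}
Ornstein's theorem \cite{Or} states that, among linearly independent homogeneous constant coefficient operators of the same order, none is controlled in $L^1$ by the others on $\cC_c^\infty$. So there are smooth functions $u$ supported in $]0,1[^2$ for which $\|\Delta u\|_1$ is arbitrarily large compared with $\|u_{11}-u_{22}\|_1+\|u_{12}\|_1$.

Extend such a $u$ periodically, and view it as a function of the first two coordinates of $\R^d$. Put $s=\frac12\Delta u$, and normalize $u$ so that $|s|\le\frac12$. Let $\Theta$ be the $d\times d$ matrix with upper left block $D^2u-sI_2$ and zeros elsewhere. Then $\partial_is=\sum_j\partial_j\Theta_{ij}$ for all $i$. With brackets denoting means over a period, $\langle s\rangle=0$ and the ratio $\langle|s|\rangle/\langle|\Theta|\rangle$ is arbitrarily large.

For $a,h>0$, let $Q=m$ be the probability on $\R^d_y\times\R^d_z$ with density proportional to
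\[
(1+s(y/h))\exp\big(-|y|^2/2-|z|^2/2a^2\big).
\]
Let $b(y)=-\Theta(y/h)/(1+s(y/h))$, with rows $b_i$. With $(e_i)$ the canonical basis, put
\[
Z_i=(e_i+b_i)\cdot\nabla_y+b_i\cdot\nabla_z .
\]
The field $(1+s(y/h))(e_i+b_i)$ is divergence free. Hence, for $F\in\cC^1\cap\Lip$,
\[
\int Z_iF\,dm=\int F\delta_i\,dm,\qquad\delta=(I+b)y+bz/a^2 .
\]
It follows that the $Z_i$ are closable, and that $\Gamma[F]=\sum_i(Z_iF)^2$ defines by closure a local Dirichlet structure.

Take $U=y-z$ and $Y=z$. Then $\Gamma[U]=I$ and $\nabla_UF=(Z_iF)_i$, so (IP) holds and $\nabla_UY=b$. Since $y$ and $z$ are independent, the bracket in (\ref{lipineq}) for $q=1$ is at most $(1+2d)\|b\|_1+C'a$, where $C'$ depends only on $u$ and $d$.

Let $h\to0$. Then $\|b\|_1\to\langle|\Theta|\rangle$. The law of $U+Y=y$ converges weakly to $\mathcal N(0,I)$, while its distance $\dtv$ to $\mathcal N(0,I)$ tends to $\frac12\langle|s|\rangle$. The law of $U$ is a Gaussian convolution of that of $y$, so it converges in total variation to $\mathcal N(0,(1+a^2)I)$. Letting then $a\to0$, inequality (\ref{lipineq}) would give $\langle|s|\rangle\le2(1+2d)C_{d,1}\langle|\Theta|\rangle$, a contradiction.
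\end{proof}

\section{The Poisson space over an arbitrary bottom structure}

Let $(X,\mathcal X,\nu,\bd,\gamma)$ be a local Dirichlet structure with carr\'e du champ, with form $e$ and generator $a$. As in \cite{BD}, points are measurable, $\nu$ is $\sigma$-finite and diffuse, and $N$ is the Poisson measure with intensity $\nu$ on the configuration space $(\Omega,\mathcal A,\bbP)$. We put $\tN=N-\nu$. The operators $\crea$ and $\anni$ add and remove a particle at $x$. For $H\ge0$, Mecke's formula (\cite{BD} Lemma 13) reads
\begin{equation}\label{mecke}
\E\int\crea H\,d\nu=\E\int H\,dN,\qquad\E\int\anni H\,dN=\E\int H\,d\nu .
\end{equation}
We write $DF=\crea F-F$. We assume neither (BC), nor (H1), (H2), nor that $\bd$ is separable.

Let $\bd_e$ be the extended Dirichlet space, made of the finite a.e.\ limits of $e$-Cauchy sequences of $\bd$. If an $e$-Cauchy sequence $(u_n)$ tends to $0$ a.e., then $e[u_n]\to0$ (\cite{CF} Theorem 1.1.5). So $\gamma$ extends to $\bd_e$ by taking limits in $L^1(\nu)$.

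As in Ma--R\"ockner \cite{MR}, we start from cylindrical functionals. Let $\cD_1$ be the space of $F=\Psi(N(f_1),\dots,N(f_k))$, with $\Psi\in\cC^1\cap\Lip$ and $f_i\in\bd\cap L^1(\nu)$. For such $F$ put
\[
\Gamma[F]=\sum_{i,j}(\partial_i\Psi\,\partial_j\Psi)(N(f_1),\dots,N(f_k))\,N(\gamma[f_i,f_j]),\qquad\cE[F]=\tfrac12\E\,\Gamma[F].
\]

\begin{Pro}\label{upper}
This form is well defined and closable, and its closure is a local Dirichlet structure $(\Omega,\mathcal A,\bbP,\D,\Gamma)$ with $1\in\D$. For every $F\in\D$, we have $DF(w,\cdot)\in\bd_e$ for almost all $w$, and the lent particle formula holds:
\begin{equation}\label{lent}
\Gamma[F]=\int\anni\big(\gamma[DF]\big)\,dN,\qquad\cE[F]=\E\,e[DF].
\end{equation}
\end{Pro}

\begin{proof}
For $F\in\cD_1$, with $f=(f_1,\dots,f_k)$, the function $DF=\Psi(N(f)+f(\cdot))-\Psi(N(f))$ belongs to $\bd$. The chain rule and (\ref{mecke}) give (\ref{lent}). By (\ref{mecke}), $\crea$ transforms $\bbP$-null sets into $\bbP\times\nu$-null sets. So $\Gamma[F]$ depends only on the class of $F$.

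Let $F_n\in\cD_1$ be $\cE$-Cauchy and converge to $F$ in $L^2$. Passing to a subsequence, assume that $F_n\to F$ a.s.\ and $\sum_n\cE[F_{n+1}-F_n]^{1/2}<\infty$. For almost every $w$, the sequence $DF_n(w,\cdot)$ is then $e$-Cauchy and converges $\nu$-a.e.\ to $DF(w,\cdot)$. Thus $DF(w,\cdot)\in\bd_e$.

The sequence $\gamma[DF_n]$ is Cauchy in $L^1(\bbP\times\nu)$, and its limit is a measurable version of $\gamma[DF]$. If $F=0$ this limit vanishes, which proves closability. In general (\ref{lent}) passes to the limit, because $H\mapsto\int\anni H\,dN$ is a contraction from $L^1(\bbP\times\nu)$ to $L^1(\bbP)$.

By (D2), $\bd\cap L^1$ is dense in $L^1(\nu)$. The closure of $\cD_1$ in $L^2(\bbP)$ therefore contains the bounded Lipschitz functions of $N(S_1),\dots,N(S_k)$, $\nu(S_i)<\infty$, and so it is the whole space. Finally $\cD_1$ is stable under $\cC^1\cap\Lip$ maps and satisfies the chain rule. This passes to the closure, which is thus Markovian and local, with carr\'e du champ $\Gamma$.
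\end{proof}

The real and imaginary parts of the test functions of \cite{BD} belong to $\cD_1$ and have the same $\Gamma$. So our structure extends theirs whenever the latter is defined.

For $F\in\D^d$, let $\mathcal L_F$ be the random subspace of $\R^d$ spanned by the ranges of the matrices $\anni(\gamma[DF])(x)$, as $x$ runs over the points of $N$. By (\ref{lent}), it is the range of $\Gamma[F]$. Parts 2 and 3 then give the following strengthening of Proposition 19 of \cite{BD}.

\begin{Th}\label{poisson}
For every bottom structure, the upper structure satisfies (\ref{ineq}) with $\kappa=1$, hence (EID), and it satisfies (\ref{lipineq}) under (IP). For every $F\in\D^d$,
\[
\limsup_{F'\to F\ {\rm in}\ \D^d}\dtv(F'_*\bbP,F_*\bbP)=\bbP(\dim\mathcal L_F<d).
\]
\end{Th}

\section{Examples}

\subsection{Poisson integrals}

Since $\bd\cap L^1$ is dense in $\bd$, the map $f\mapsto\tN(f)$ is an isometry from $\bd$ into $\D$, and $\Gamma[\tN(f)]=N(\gamma[f])$. For $v\in\cD(a)$ and $F\in\cD_1$, (\ref{lent}) and (\ref{mecke}) give
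\[
\cE[\tN(v),F]=-\E\int a[v]\,DF\,d\nu=-\E[\tN(a[v])F].
\]
So $A\tN(v)=\tN(a[v])$. For $f\in\bd^d$, Corollary \ref{cor} a) then yields a bound which involves only the bottom structure:
\[
\E\big[\1_K(\tN(f))\,\ell_{\tN(f)}\big]^{1/2}\le\inf_{v\in\cD(a)^d}\Big\{\big(2e[f-v]\big)^{1/2}+\big(2r_K\|a[v]\|_{L^2(\nu)}\big)^{1/2}\Big\}.
\]

\begin{Pro}
Assume that $\nu(\gamma[c\cdot f]>0)=\infty$ for every $c\in\R^d\setminus\{0\}$. If $f_n\to f$ in $\bd^d$, the law of $\tN(f_n)$ converges in total variation to that of $\tN(f)$.
\end{Pro}

\begin{proof}
Partition $X$ into sets $X_k$ of finite measure. Let $\mathcal L_n$ be the span of the ranges of $\gamma[f](x)$ over the points $x$ of $N$ in $\bigcup_{k\ge n}X_k$. These subspaces decrease, so they are eventually constant, and their limit is deterministic by the zero-one law. If $c\ne0$ were orthogonal to it, $N$ would a.s.\ have finitely many points in $\{\gamma[c\cdot f]>0\}$, contrary to the hypothesis. So $\mathcal L_{\tN(f)}=\R^d$ a.s., and Theorem \ref{poisson} applies.
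\end{proof}

\subsection{Riemann sums of a stochastic integral}

Let $k\ge0$ be continuous on $\R\setminus\{0\}$, with $\int k=\infty$ and $\int x^2k<\infty$. Take $\nu=ds\times k(x)dx$ on $[0,1]\times(\R\setminus\{0\})$ and $\gamma[f]=x^2(\partial_xf)^2$. The domain $\bd$ consists of the $f\in L^2(\nu)$ which are locally absolutely continuous in $x$ on $\{k>0\}$ and have $\gamma[f]\in L^1(\nu)$. Then $Y_t=\tN(x\1_{\{s\le t\}})$ is a L\'evy process.

Let $\varphi\in\cC^1\cap\Lip$. The integral $V=\int_0^1\varphi(Y_{s-})\,dY_s$ is the one studied in \cite{BD} \S3.3.2. With $t_l=l/n$ and $\Delta_l=Y_{t_{l+1}}-Y_{t_l}$, put $V_n=\sum_{l<n}\varphi(Y_{t_l})\Delta_l$.

\begin{Pro}
If $\varphi'(0)\ne0$, the pair $(Y_1,V)$ has a density, and the law of $(Y_1,V_n)$ converges to its law in total variation.
\end{Pro}

\begin{proof}
a) We lend a particle $(\alpha,x)$ with $t_j<\alpha\le t_{j+1}$, and find
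\[
\partial_xDV_n=\varphi(Y_{t_j})+\sum_{l>j}\varphi'(Y_{t_l}+x)\Delta_l .
\]
To see that $V_n\in\D$, truncate smoothly the factors $\varphi(Y_{t_l})$ and $\Delta_l$. The corresponding derivatives converge to this expression and are dominated by $|\varphi(Y_{t_j})|+\|\varphi'\|_\infty\sum_l|\Delta_l|$, which lies in $L^2(\bbP\times x^2\nu)$.

For fixed $(\alpha,x)$, the It\^o isometry shows that $\partial_xDV_n$ converges in $L^2(\bbP)$, with norms bounded uniformly in $(n,\alpha,x)$. The measure $x^2\nu$ is finite, so $(V_n)$ is $\cE$-Cauchy by (\ref{lent}). Hence $V_n\to V$ in $\D$.

b) Put $M_t=\int_0^t\varphi'(Y_{s-})\,dY_s$. Along a subsequence, the Riemann approximations of $M$ converge a.s.\ uniformly on $[0,1]$. Taking back the particle and passing to the limit, we get
\[
\Gamma[(Y_1,V)]=\sum_{\alpha\le1}(\Delta Y_\alpha)^2\begin{pmatrix}1&\xi_\alpha\\ \xi_\alpha&\xi_\alpha^2\end{pmatrix},\qquad\xi_\alpha=\varphi(Y_{\alpha-})+M_1-M_\alpha .
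\]
If this matrix is singular, $\xi_\alpha$ is constant on the set of jump times, which is dense. Taking left limits at a jump time $\alpha$ gives $\Delta M_\alpha=\varphi'(Y_{\alpha-})\Delta Y_\alpha=0$. Letting $\alpha$ tend to $0$ along jump times gives $\varphi'(0)=0$. So the matrix is a.s.\ invertible, and Theorem \ref{poisson} applies.
\end{proof}

No second derivative of $\varphi$ and no lower bound on the growth of $k$ near $0$ are needed. The statement fails for a Brownian motion $Y$ and $\varphi(y)=y$. There the limit is carried by a parabola, which is negligible for the law of every $(Y_1,V_n)$.

\end{document}
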